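\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Many critical knots]{Many critical knots and unknots for O'Hara's energies}
\author{Claude}
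\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every tame knot class contains any prescribed number of local
minimizers of O'Hara's scaled energy $S_\alpha$, provided that $\alpha<3$ is
close enough to $3$. For each fixed $\alpha$ near $3$ there are infinitely many
critical unknots. In the whole range $\alpha\in(2,3)$ every non-trivial knot
class contains at least two critical knots, and at least $j+2$ if it has $j$
prime factors and is not a torus knot class.
\end{abstract}

\maketitle

\section{Introduction}

In computer experiments, self-repulsive energies untangle even very complicated
unknots \cite{KS}. In non-trivial knot classes, on the other hand, Kauffman
\cite{Ka} found that the final shape can depend on the initial one. Both
observations lead to the question of how many critical points such an energy has
in a given knot class. We study this question for O'Hara's energies \cite{O1}
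\[
E_\alpha(\g):=\iint\Big(\frac1{|\g(s)-\g(t)|^\alpha}
-\frac1{d_\g(s,t)^\alpha}\Big)|\g'(s)||\g'(t)|\,ds\,dt,
\qquad \alpha\in(2,3),
\]
where $\g$ is a closed curve in $\R^3$ with intrinsic distance $d_\g$. Writing
$\sL$ for length, we pass to the scale-invariant functional
\[
S_\alpha:=\sL^{\alpha-2}E_\alpha ,
\]
and we call two knots \emph{distinct} if no similarity of $\R^3$ maps one image
onto the other.

\begin{rem}
1.\, Every tame knot class contains a minimizer \cite{O2}. Arclength
parametrized critical knots are smooth \cite{BR}.

2.\, Gilsbach and von der Mosel \cite[Theorem 1.2]{GM} used symmetric
criticality to find two distinct critical knots in every non-trivial torus knot
class. Blatt, Gilsbach, Reiter, and von der Mosel \cite{BGRM} extended this to
the M\"obius energy $E_2$. We know of no earlier result that gives a third
critical torus knot, a second critical knot in a class without symmetries, or a
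critical unknot other than the round circle.
\end{rem}

Our first result replaces the number two by an arbitrary number, torus knots by
all knots, and critical points by local minimizers, for exponents near $3$. The
universal constant $\lambda>2\pi$ in it is defined in \eqref{lambda}.

\begin{thm}\label{thm:minima}
Let $\K$ be a tame knot class, possibly trivial, and let $b\in\N$ be at least
its bridge number. For all $\alpha<3$ sufficiently close to $3$ there is a
smooth knot $\Gamma_{\alpha,b}$ of class $\K$ that minimizes $S_\alpha$ in a
$C^1$-neighbourhood, such that
\[
\lim_{\alpha\nearrow3}\,(3-\alpha)S_\alpha(\Gamma_{\alpha,b})=b^2\lambda^2 .
\]
In particular, for every $N\in\N$ there is $\alpha_0(\K,N)<3$ such that for
$\alpha\in(\alpha_0,3)$ the class $\K$ contains $N$ local minimizers with
pairwise different energies.
\end{thm}

In the trivial class we obtain infinitely many critical points of one and the
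same energy.

\begin{thm}\label{thm:unknots}
There are $\alpha_0<3$ and $p_0\in\N$ such that for all $\alpha\in(\alpha_0,3)$
and all integers $p\ge p_0$ there is a smooth $S_\alpha$-critical unknot
$U_{\alpha,p}$ with a rotational symmetry of order $p$ and with
\[
\tfrac12\lambda^2p^{\alpha-1}\le(3-\alpha)S_\alpha(U_{\alpha,p})
\le2\lambda^2p^{\alpha-1}.
\]
So for each of these $\alpha$ there are infinitely many distinct critical
unknots.
\end{thm}

By Hatcher's theorem \cite{Ha} the space of unknots deforms onto the round
circles. One may hope that the gradient flow of a knot energy provides such a
deformation; compare \cite{FHW,KS}. Either theorem rules this out for $S_\alpha$
with $\alpha$ near $3$. Our third result holds for all exponents.

\begin{thm}\label{thm:all}
Let $\alpha\in(2,3)$, and let $\K$ be a non-trivial tame knot class with $j$
prime factors. Set $d:=1$ if $\K$ is a torus knot class, and $d:=j+1$ otherwise.
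Then $\K$ contains at least $d+1$ distinct smooth $S_\alpha$-critical knots. If
it contains only finitely many, then $S_\alpha$ has at least $d+1$ critical
values on $\K$.
\end{thm}

The natural common strengthening would be that every knot class contains
infinitely many critical knots for every $\alpha\in(2,3)$. We do not prove this.
Our thresholds $\alpha_0$ are not explicit, and for torus knots and $\alpha$ far
from $3$ we do not improve the count of \cite{GM}. We make no claim about the
M\"obius energy.

The knots in Theorem \ref{thm:minima} arise as follows. Stretch a representative
of $\K$ into a long cable of $2b$ strands with $b$ U-turns at each end, and tie
the cable into an overhand knot with many twists. This does not change the knot
class. As $\alpha\nearrow3$, the rescaled energy tends to the bending energy.
The twists then force all strands to be tangent at one point, and the U-turns
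become stiff teardrops which cannot be pulled back through the knot without
raising the energy. The mechanism resembles the ``knitting needles'' of
Cantarella and Johnston \cite{CJ} for polygons. Tangential self-contact produced
by twisting appears in the work of Gerlach, Reiter, and von der Mosel \cite{GRM}
on elastic knots. Some self-contact in the limit is to be expected, since the
circle is the only stable closed elastica in space \cite{LS}.

Theorem \ref{thm:all} follows from a Lusternik--Schnirelmann argument. It uses
loops in the space of knots that are well known to topologists \cite{Gr,BC}. The
Palais--Smale condition for knot energies on the manifold of arclength
parametrized curves is due to Freches, Schumacher, Steenebr\"ugge, and von der
Mosel \cite{FSSM}, who attribute the case of $E_\alpha$ to Freches. We include a
short proof of the variant we need.

The paper is organized as follows. Section \ref{sec:energy} contains the
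analytic facts about $E_\alpha$. In Section \ref{sec:braids} we introduce a
braid invariant and show that it forces tangencies (Lemma \ref{lem:tangency}).
Theorems \ref{thm:minima} and \ref{thm:unknots} are proved together in Section
\ref{sec:minima}, and Theorem \ref{thm:all} in Section \ref{sec:all}. The shape
of optimal U-turns is determined in the appendix.

\section{Properties of the energies $E_\alpha$}\label{sec:energy}

The space $H:=W^{(\alpha+1)/2,2}(\R/\Z,\R^3)$ embeds compactly into $C^1$. Let
$\Omega\subset H$ be the open set of regular embedded curves, and let
$\sA\subset\Omega$ consist of those with $|\g'|\equiv1$ and $\int\g=0$. Recall
that the knot class is locally constant on the $C^1$-open set of regular
embedded curves. Part (i) of the next theorem is taken from \cite{O1,Bl}, see
also \cite[Section 3]{GM}, and part (ii) from \cite[Theorems 1.1 and 1.2]{BR}.

\begin{thm}[O'Hara, Blatt, Blatt--Reiter]\label{thm:known}
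Let $\alpha\in(2,3)$.
\begin{enumerate}
\item[\rm(i)] For each $c$, the set $\{\g\in\sA:E_\alpha(\g)\le c\}$ is bounded
in $H$, compact in $C^1$, and uniformly bi-Lipschitz.
\item[\rm(ii)] $E_\alpha\in C^1(\Omega)$, and critical points $\g\in\sA$ of
$S_\alpha$ are smooth. For $\g\in\sA$ and $h\in H$,
\[
(dE_\alpha)_\g[h]=\lim_{\eps\searrow0}\int_0^1\int_{\eps\le|w|\le\frac12}
\frac{(\alpha-2)g+2q^{-\alpha/2}g-\alpha q^{-\alpha/2-1}k}{|w|^\alpha}\,dw\,du,
\]
where $g:=\g'(u)\cdot h'(u)$ and
\[
q:=\frac{|\g(u+w)-\g(u)|^2}{w^2},\qquad
k:=\frac{(\g(u+w)-\g(u))\cdot(h(u+w)-h(u))}{w^2}.
\]
\end{enumerate}
\end{thm}

We shall use the Fourier multiplier
\[
\Phi_\alpha(\xi):=\int_{-1/2}^{1/2}
\Big(1-\frac{\sin^2(\pi\xi w)}{(\pi\xi w)^2}\Big)\frac{dw}{|w|^\alpha}.
\]
The bracket is comparable to $\min\{1,\xi^2w^2\}$, and it equals
$(\pi\xi w)^2/3+O(\xi^4w^4)$. Hence, with an absolute constant $c>0$,
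\begin{equation}\label{multiplier}
\frac{c}{3-\alpha}|\xi|^{\alpha-1}\le\Phi_\alpha(\xi)\le C_\alpha|\xi|^{\alpha-1}
\quad\text{for }|\xi|\ge1,\qquad
\lim_{\alpha\nearrow3}2\alpha(3-\alpha)\Phi_\alpha(\xi)=(2\pi\xi)^2,
\end{equation}
and the convergence is locally uniform.

\begin{lem}\label{lem:PS}
Let $A\subset\sA$ be compact in $C^1$ and of bounded energy. Suppose that
$\g_i\in\Omega$ satisfy $\dist_H(\g_i,A)\to0$, $S_\alpha(\g_i)\to c$, and
$\|(dS_\alpha)_{\g_i}\|\to0$. Then $A$ contains a critical point of $S_\alpha$
with energy $c$.
\end{lem}

\begin{proof}
Write $\g_i=L_i\,\Gamma_i\circ\psi_i+v_i$ with $\Gamma_i\in\sA$,
$L_i=\sL(\g_i)$, $v_i\in\R^3$, $\psi_i(0)=0$, and $\psi_i'=|\g_i'|/L_i$. Then
$L_i\to1$, $v_i\to0$, $\psi_i\to\mathrm{id}$ in $C^1$, and the $\psi_i'$ are
bounded in $W^{(\alpha-1)/2,2}$. For the seminorm of that space a change of
variables gives
\[
[(h\circ\psi_i)']\le\|\psi_i'\|_\infty[h'\circ\psi_i]+\|h'\|_\infty[\psi_i']
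\le C\|h\|_H .
\]
Since $(dS_\alpha)_{\Gamma_i}[h]=L_i(dS_\alpha)_{\g_i}[h\circ\psi_i]$, it
follows that $\|(dS_\alpha)_{\Gamma_i}\|\to0$. A subsequence of $(\Gamma_i)$
converges weakly in $H$ and strongly in $C^1$ to some $\Gamma\in A$.

The numerator in Theorem \ref{thm:known}(ii) equals
\[
\alpha(g-k)+2(q^{-\alpha/2}-1)g-\alpha(q^{-\alpha/2-1}-1)k .
\]
For the curves $\Gamma_i$ the quantity $q\le1$ is bounded away from zero. So the
last two terms are bounded by $C(q^{-\alpha/2}-1)\|h'\|_\infty$, and they
contribute at most $CE_\alpha(\Gamma_i)\|h'\|_\infty$. Applying Parseval's
identity to the first term we find
\[
\big|(dS_\alpha)_{\Gamma_i}[h]-\alpha Q(\Gamma_i,h)\big|\le C\|h'\|_\infty,
\qquad
Q(\g,h):=\sum_{n\in\Z}\Phi_\alpha(n)\,\widehat{\g'}(n)\cdot
\overline{\widehat{h'}(n)} .
\]
For $h_i:=\Gamma_i-\Gamma$ this gives $Q(\Gamma_i,h_i)\to0$, and
$Q(\Gamma,h_i)\to0$ by weak convergence. Thus $Q(h_i,h_i)\to0$. By
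\eqref{multiplier} we have $\Gamma_i\to\Gamma$ in $H$, which proves the claim.
\end{proof}

Next we let $\alpha\nearrow3$, in the spirit of Bourgain, Brezis, and Mironescu
\cite{BBM}. We need estimates that are uniform in the order of symmetry. Fix
$L>0$. For $p\in\N$ let $\Sigma_p$ be the set of embedded arclength parametrized
curves $\g\in W^{(\alpha+1)/2,2}(\R/pL\Z,\R^3)$ such that
$\g(\cdot+L)=\mathsf R\circ\g$ for some rotation $\mathsf R$ through the angle
$2\pi/p$. The axis may be any line, and for $p=1$ there is no symmetry
condition. We regard these curves as maps on $\R$ and set
\[
F_\alpha(\g):=\frac{4(3-\alpha)}{p}E_\alpha(\g)\qquad\text{for }\g\in\Sigma_p.
\]

\begin{lem}\label{lem:limit}
Let $\alpha_i\nearrow3$ and $\g_i\in\Sigma_{p_i}$.
\begin{enumerate}
\item[\rm(i)] If $\g_i(0)$ and $F_{\alpha_i}(\g_i)$ are bounded, then a
subsequence converges in $C^1_{\rm loc}(\R)$ to a curve
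$\g\in W^{2,2}_{\rm loc}$ with
$\int_0^L|\g''|^2\le\liminf F_{\alpha_i}(\g_i)$.
\item[\rm(ii)] If the $\g_i'$ are bounded in $C^2$ and the closed curves $\g_i$
are uniformly bi-Lipschitz, then $F_{\alpha_i}(\g_i)-\int_0^L|\g_i''|^2\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may assume $L=1$.

(i) By symmetry, $\g_i'(s)=\sum_\xi a_{i,\xi}e^{2\pi\mathrm i\xi s}$ with
$\xi\in\Z+\{0,\pm1/p_i\}$. We restrict the energy integral to $|w|\le\frac12$
and use $q^{-\alpha/2}-1\ge\frac\alpha2(1-q)$ to get
\[
F_{\alpha_i}(\g_i)\ge
2\alpha_i(3-\alpha_i)\sum_\xi\Phi_{\alpha_i}(\xi)|a_{i,\xi}|^2 .
\]
By \eqref{multiplier} and $\sum|a_{i,\xi}|^2=1$, the sums
$\sum|\xi|^{3/2}|a_{i,\xi}|^2$ are bounded. By the Cauchy--Schwarz inequality so
are the sums $\sum|\xi|^{1/8}|a_{i,\xi}|$. Thus the $\g_i'$ are uniformly
H\"older continuous, and a subsequence realizing the lower limit converges. Let
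$\tau_i$ be the part of $\g_i'$ with $|\xi|\le\Lambda_i$, where
$\Lambda_i\to\infty$. Then $\tau_i-\g_i'\to0$ uniformly. Moreover $\tau_i$ has
the symmetry of $\g_i'$, so $|\tau_i'|$ is $1$-periodic. If $\Lambda_i$ grows
slowly enough, then \eqref{multiplier} gives
$\int_0^1|\tau_i'|^2\le F_{\alpha_i}(\g_i)+o(1)$. Weak lower semicontinuity
finishes the proof.

(ii) Taylor expansion gives $q=1-|\g_i''(u)|^2w^2/12+O(|w|^3)$. So the integrand
of the energy is
$\frac{\alpha_i}{24}|\g_i''(u)|^2|w|^{2-\alpha_i}+O(1)$ for $|w|\le\frac12$, and
it is $O(|w|^{-2})$ for $\frac12\le|w|\le p_i/2$, uniformly in $i$. Now
integrate over $w$ and over $u\in[0,1]$.
\end{proof}

\section{Locked bundles of strands}\label{sec:braids}

Let $B_n$ be the braid group, with standard generators $\sigma_i$ and full twist
$\Delta^2$. We use the fractional Dehn twist coefficient, or twist number; see
\cite{Ma} and also \cite[Section 2]{FH}.

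\begin{thm}[Malyutin]\label{thm:twist}
There is a conjugation invariant function $\omega:B_n\to\R$ with
\[
|\omega(\beta\beta')-\omega(\beta)-\omega(\beta')|\le1,\qquad
\omega(\Delta^2\beta)=\omega(\beta)+1,
\]
which vanishes on every word in which, for some $i$, neither $\sigma_i$ nor
$\sigma_i^{-1}$ occurs.
\end{thm}

A \emph{closed braid} is a loop of configurations of $n$ distinct points of
$\C$, parametrized by $\vt\in\R/2\pi\Z$. It determines a conjugacy class in
$B_n$ and hence a value of $\omega$. We say that it \emph{splits} over an
interval if there are a unit vector $u\in\C$ and a division of the strands into
two non-empty classes such that, over this interval, strands of different
classes never have the same component in direction $u$.

\begin{lem}\label{lem:split}
If $J$ points divide $\R/2\pi\Z$ into open intervals over each of which a closed
braid splits, then $|\omega|\le C_nJ$, where $C_n$ depends only on $n$.
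\end{lem}

\begin{proof}
After a homotopy the motion is linear on short intervals around the $J$ points.
On each of the remaining compact intervals we replace the motion by a homotopic
one: rotate the initial configuration through an angle of size at most $\pi$
that takes $u$ to $1$, run through the rotated motion, and rotate back. Now read
off a braid word by projecting to a generic direction close to the real axis.
Each linear motion and each rotation contributes at most $\binom n2$ letters.
During a rotated motion, strands of different classes never change places. So
the corresponding word omits a generator, and Theorem \ref{thm:twist} gives the
claim.
\end{proof}

\begin{defin}
Fix $m\in\N$, $r\in(0,\pi)$, and $\rho>0$. A \emph{bundle} consists of functions
$\zeta_0,\dots,\zeta_{m-1}\in C^1([-r,2\pi+r],\C)$ with
\[
|\zeta_k(-r)|<\rho,\qquad|\zeta_k(2\pi+r)|<\rho,\qquad
|\zeta_k|>\rho\ \text{ on }[r,2\pi-r].
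\]
Its \emph{passes} are the $2m$ functions $\zeta_k$ and $\zeta_k(\cdot+2\pi)$ on
$[-r,r]$. It has a \emph{total tangency} at $\vt_0\in[-r,r]$ if all passes have
the same value and the same derivative at $\vt_0$. It is \emph{embedded} if the
graphs of the $\zeta_k$ project to disjoint embedded arcs in
$\R/2\pi\Z\times\C$.

To \emph{complete} an embedded bundle, extend the $\zeta_k$ continuously to
$[2\pi+r,4\pi-r]$, with disjoint graphs and with $|\zeta_k|<\rho$ there, so that
they end in the set $\{\zeta_0(-r),\dots,\zeta_{m-1}(-r)\}$. Modulo $2\pi$ this
yields a closed braid on $2m$ strands. The bundle is \emph{$M$-locked} if it is
embedded and some completion has $\omega\ge M$.
\end{defin}

\begin{rem}\label{rem:constant}
The set of values of $\omega$ on all completions is locally constant on the
space of embedded bundles. Indeed, nearby embedded bundles are joined by a
segment of embedded bundles. A completion can be carried along any such path by
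attaching the traces of the end points, which stay in $\{|\zeta|<\rho\}$.
\end{rem}

\begin{lem}\label{lem:tangency}
If $M_i$-locked bundles with $M_i\to\infty$ converge in $C^1$ to a bundle, then
the limit has a total tangency.
\end{lem}

\begin{proof}
Suppose not. We show that every $\vt_0$ in either of the compact intervals
$[-r,r]$ and $[r,2\pi-r]$ has a relative neighbourhood in that interval which,
for all large $i$ and all completions, can be cut into a bounded number of open
intervals over which the braid splits. By compactness and Lemma \ref{lem:split}
this contradicts $M_i\to\infty$.

Let $\vt_0\in[-r,r]$. Fix one pass of the limit. Let the first class consist of
all passes with the same value and derivative at $\vt_0$ as this one, and the
second class of all others. Both are non-empty. For a generic $u$, the
$u$-component of the difference of any two passes from different classes has a
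non-zero value or a non-zero derivative at $\vt_0$. So on a fixed neighbourhood
the corresponding difference for the $i$-th bundle has at most one zero if $i$
is large. We cut at these zeros.

Let $\vt_0\in[r,2\pi-r]$. With the limit functions $\zeta_k$ put
$u:=\zeta_0(\vt_0)/|\zeta_0(\vt_0)|$, and choose $t\in(\rho,|\zeta_0(\vt_0)|)$
different from the $u$-components of all $\zeta_k(\vt_0)$. Near $\vt_0$ and for
large $i$, no strand has $u$-component $t$. That of the strand with index $0$ is
larger, and those of the completing strands are smaller. So the braid splits
there.
\end{proof}

\section{Local minimizers and symmetric critical unknots}\label{sec:minima}

For an arclength parametrized arc let $J:=\int(|\g''|^2+1)\,ds$. By Fenchel's
theorem a closed $W^{2,2}$-curve satisfies
\begin{equation}\label{fenchel}
J\ge2\int|\g''|\ge4\pi,
\end{equation}
and $J=4\pi$ only for a unit circle. A \emph{cap} is an arclength parametrized
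$W^{2,2}$-arc in $\R^3$ whose end points coincide and whose initial and final
tangents are opposite. We write points as $x=(x_1,z)$ with
$z=x_2+\mathrm ix_3$. The unit circles tangent to $e_1$ at the origin sweep out
the horn torus $\{|x|^2=2|z|\}$. The following lemma is proved in the appendix.

\begin{lem}\label{lem:cap}
The functional $J$ attains its infimum $2\ell>0$ among all caps. Every optimal
cap has length $\ell$, and the optimal caps that start at $0$ with tangent $e_1$
form a $C^1$-compact set. Each of them is a smooth planar arc which is symmetric
about the $x_1$-axis. Apart from its end points it is embedded and lies in
$\{x_1>0,\ |x|^2>2|z|\}$.
\end{lem}

We set
\begin{equation}\label{lambda}
\lambda:=2\pi+\ell .
\end{equation}

\begin{defin}
Let $\sZ$ be the set of arclength parametrized $C^1$-curves $Z:\R\to\R^3$ with
$Z(0)=0$ and $Z'(0)=e_1$ which, for each $k\in\Z$, run through a unit circle on
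$[k\lambda,k\lambda+2\pi]$ and through an optimal cap on
$[k\lambda+2\pi,(k+1)\lambda]$.
\end{defin}

The set $\sZ$ is compact in $C^1_{\rm loc}(\R,\R^3)$, on which we fix a metric.
To attach bundles to curves near $\sZ$ we use the toroidal coordinates
\[
\zeta:=\frac{2z}{1+|x|^2},\qquad \vt:=\arg\big(1-|x|^2+2\mathrm ix_1\big).
\]
They identify the complement of the circle $\{x_1=0,|z|=1\}$ in
$\R^3\cup\{\infty\}$ with $\{|\zeta|<1\}\times\R/2\pi\Z$. On a circle
$x_1=\sin t$, $|z|=1-\cos t$ we have $\vt=\arg(2e^{\mathrm it}-1)$, which has
positive derivative, and $|\zeta|=2|z|/(1+2|z|)$. So the horn torus is given by
$|\zeta|=\rho_0(\vt)$, where $\rho_0$ is even, vanishes at $0$, and increases
strictly on $[0,\pi]$. By Lemma \ref{lem:cap} the caps of the curves in $\sZ$
satisfy $|\zeta|<\rho_0(\vt)$ away from their end points.

Let $m$ be even. For small $\delta>0$ and all $Z\in\sZ$, the function
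$\vt\circ Z$ has a real-valued lift on $[k\lambda-\delta,k\lambda+2\pi+\delta]$
with non-vanishing derivative that maps the circle onto $[0,2\pi]$. It increases
for even $k$ and decreases for odd $k$. Fix $r>0$ so small that the ranges of
all these lifts contain $[-2r,2\pi+2r]$. The parts of these arcs over
$[-r,2\pi+r]$, for $k=0,\dots,m-1$, are graphs of functions $\zeta_k$. By
compactness there is $\rho<\rho_0(r)$ for which they form a bundle for every
$Z\in\sZ$. All conditions involved are open. So the same recipe defines a bundle
for each $\g$ in an open neighbourhood $\sU$ of $\sZ$, and this bundle depends
continuously on $\g$. We call $\g$ \emph{$M$-locked} if its bundle is.

We treat the following two situations simultaneously.
\begin{enumerate}
\item[(A)] $\K$ and $b$ are as in Theorem \ref{thm:minima}, $m=2b$,
$L=2b\lambda$, and $p=1$. We consider the limit $\alpha\nearrow3$.
\item[(B)] $\K$ is trivial, $m=4$, $L=2\lambda$, and $p\ge2$. We consider the
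joint limit $\alpha\nearrow3$, $p\to\infty$.
\end{enumerate}
In case (B) the bundle thus involves two consecutive periods of a curve in
$\Sigma_p$. In both cases the curves in $\Sigma_p\cap\sU$ have embedded bundles.

\begin{lem}\label{lem:rigid}
There is a closed neighbourhood $\sV\subset\sU$ of $\sZ$ with the following
property. Let $\g\in\sV$ be parametrized by arclength, with $L$-periodic tangent
and $\int_0^L|\g''|^2\le L$, and let its bundle have a total tangency. Then
$\int_0^L|\g''|^2=L$, and there is a path $(g_t)_{t\in[0,1]}$ in the group of
rigid motions and parameter shifts with $g_0=\mathrm{id}$, $g_t\g\in\sU$ for all
$t$, and $g_1\g\in\sZ$.
\end{lem}

\begin{proof}
The tangency provides a point $P$, a unit vector $v$, and parameters
$s_0<t_0<s_1<\dots<t_{m-1}$ with
\[
\g(s_k)=\g(t_k)=P,\qquad\g'(s_k)=\g'(t_k)=(-1)^kv .
\]
For a curve in $\sZ$ and $0<|\vt|\le r$, half of the passes lie on the horn
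torus and the others do not. So its only total tangency is at $\vt=0$. By
compactness of $\sZ$, the quantities $P$, $v-e_1$, and $s_k-k\lambda$ are
therefore as small as we wish if $\sV$ is small. By \eqref{fenchel} and Lemma
\ref{lem:cap},
\begin{equation}\label{pieces}
J(\g|_{[s_k,t_k]})\ge4\pi,\qquad J(\g|_{[t_k,s_{k+1}]})\ge2\ell ,
\end{equation}
whereas $J\le2L$ on every interval of length $L$.

Write $\g(\cdot+L)=\g+h$. In case (A) we only use the lemma for closed curves,
and $h=0$ is to be understood as part of the hypothesis. With $s_m:=s_0+L$ the
right-hand sides in \eqref{pieces} then add up to $2m\lambda=2L$, so equality
holds throughout.

In case (B), \eqref{pieces} gives $J\ge2L$ on $[s_0,s_2]$ and on $[s_1,s_3]$.
Hence $s_2\ge s_0+L$ and $s_3\ge s_1+L$. Since $\g(s_k)=P$ for all $k$,
\[
\int_{s_0+L}^{s_2}\g'=-h=\int_{s_1+L}^{s_3}\g' .
\]
For small $\sV$ we have $\g'\cdot e_1>0$ on the first interval, which is close
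to $2\lambda$, and $\g'\cdot e_1<0$ on the second, which is close to $3\lambda$.
So both intervals are points and $h=0$. Again equality holds in \eqref{pieces}
along the period $[s_0,s_0+L]$.

In both cases $\g$ is closed and consists alternately of unit circles and
optimal caps. Shifting the parameter by $s_0$ and moving $(P,v)$ to $(0,e_1)$
takes $\g$ into $\sZ$. This can be done along a short path, which keeps $\g$ in
$\sU$ if $\sV$ is small.
\end{proof}

We are going to minimize in the classes
\[
\sC_{\alpha,p}(M):=\{\g\in\Sigma_p\cap\sV:\ \g\text{ is $M$-locked and of class }\K\}.
\]

\begin{lem}\label{lem:test}
Let $M\in\N$. If $(\alpha,p)$ is close enough to the limit, then
$\sC_{\alpha,p}(M)$ contains a curve with $F_\alpha<L+1/M$.
\end{lem}

\begin{proof}
We use a small parameter $\eps$, a large integer $M'$, and a small parameter
$\sigma$, which are chosen in this order.

\emph{Step 1: a flat ball.} In the plane $\{x_3=0\}$ take the unit circle
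centred at $e_2$, an optimal cap starting at $0$ with tangent $e_1$, and the
mirror image of that cap in $\{x_1=0\}$. Cut this figure along $\{x_1=0\}$, move
the halves apart by $\pm\eps e_1$, and fill in two straight segments. The circle
becomes a stadium curve containing $I:=[-\eps,\eps]e_1$, with a left and a right
cap attached at the ends of $I$. Let $c$ be the arc that runs through $I$,
around the rest of the stadium, and through $I$ again.

Thicken $c$ slightly and attach thin neighbourhoods of the regions bounded by
the caps, the left one at the beginning and the right one at the end. This gives
an immersion $\iota$ of a compact disc $D$ into the plane. A cut across the
midpoint of $c$ divides $D$ into two halves, and $\iota$ is injective on each of
them. Choose a smooth $\phi:D\to[0,2]$ that equals $0$ on the first half and $2$
on the second, except in a neighbourhood of the cut that contains no double
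points of $\iota$. Then
\[
\Psi_\sigma(y,t):=\iota(y)+\sigma(\phi(y)+t)e_3
\]
embeds the ball $D\times[0,1]$. Let $\nu$ be a smooth vector field along $c$
that is transverse to $c$ and equals $e_2$ near both passages through $I$.

For $R>0$ let $Y_R:=\{|x_1|\le\eps/20,\ |z|\le R\}$. The \emph{twist in $Y_R$}
is the map that multiplies $z$ by $\exp(\pm2\pi\mathrm iM'\chi(\vt))$ in $Y_R$
and is the identity elsewhere. Here $\chi$ is smooth and rises from $0$ to $1$
within $|\vt|<\eps/20$. For $R\le\frac12$ the twist is the identity near the two
end discs of $Y_R$. So it is an orientation preserving diffeomorphism of the
complement of the lateral boundary of $Y_R$, and it preserves $\vt$. We choose
the sign such that it multiplies a braid running through $Y_R$ by
$\Delta^{2M'}$.

\emph{Step 2: case {\rm(A)}.} Choose a smooth braid
$(a_k,t_k)_{k=1}^{2b}$ in $[-1,1]\times[0,1]$, parametrized along $c$, whose
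strands rest at the points $(\pm1,i/b)$, $i=1,\dots,b$, near both ends. In
$D\times[0,1]$ take the arcs $(c+\sigma a_k\nu,t_k)$. At each height $t=i/b$
close them up by a copy of the left and of the right cap. The two branches of
each cap are pushed apart near the cusp by $\pm\sigma e_2$ times a fixed cut-off
function. For small $\sigma$ the result is the plat closure of the braid. Since
$b$ is at least the bridge number, we can choose the braid such that the image
$\g_\sigma$ of this curve under $\Psi_\sigma$ is of class $\K$.

As $\sigma\to0$ and then $\eps\to0$, the curves $\g_\sigma$, suitably
parametrized, converge in $C^1$ to an element of $\sZ$. Their lengths and their
bending energies converge to $L$. By Remark \ref{rem:constant}, for fixed small
$\eps$ the bundles of $\g_\sigma$ have completions with a value
$\omega=\omega_0$ that does not depend on the small parameter $\sigma>0$.

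Now apply the twist in $Y_{1/2}$ with $M'\ge M-\omega_0$. The lateral boundary
misses the ball $\Psi_\sigma(D\times[0,1])$. So the twist restricts to an
orientation preserving embedding of this ball, and it does not change the knot
class. The new curve is $M$-locked. Inside $Y_{1/2}$ the $z$-component of
$\g_\sigma$ is $O(\sigma)$ in $C^2$, so the twist does not affect the limit
$\sigma\to0$. Fix small $\eps$ and $\sigma$, mollify, rescale to length $L$, and
parametrize by arclength. By Remark \ref{rem:constant} and Lemma
\ref{lem:limit}(ii) the resulting curve has the required properties.

\emph{Step 3: a periodic curve for case {\rm(B)}.} A \emph{finger} is the image
under $\Psi_\sigma(\cdot,0)$ of the arc that follows $c+\sigma\nu$, then the
right cap with its branches pushed apart, and then $c-\sigma\nu$ backwards.
Together with the short \emph{base segment} between its end points it bounds an
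embedded disc $B\subset\Psi_\sigma(D\times\{0\})$, on which
$0\le x_3\le2\sigma$. Put
\[
h:=\tfrac{\eps}{5}e_1+20\sigma e_3,\qquad
B_k:=B+kh-10\sigma e_3\quad(k\in\Z).
\]
These discs are disjoint. We join the end of the $k$-th finger to the beginning
of the next one by the correspondingly translated left cap, with its branches
pushed apart, to which we add $\psi h$. Here $\psi$ is a fixed smooth function
of the parameter of the cap that increases from $0$ to $1$ on a short interval
around the tip. The two level parts of this connecting arc meet the discs only
in its end points. The climbing part stays away from the vertical projections of
$B_k$ and $B_{k+1}$ for small $\eps$, since the tip does not lie on the circle
(Lemma \ref{lem:cap}). All other discs lie at other heights. So we obtain an
embedded curve $\g_\sigma$ that is invariant under translation by $h$. It
converges locally to an element of $\sZ$ as in Step 2, with length and bending
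energy per period tending to $L$. Its bundle is formed by the fingers $0$ and
$1$. Define $\omega_0$ as before.

Let $Y:=Y_{20\sigma}$. We apply the twist in $Y$, together with its translates
in the disjoint cylinders $Y+kh$. The cylinder $Y$ meets only the discs $B_0$
and $B_1$, and its lateral boundary meets none. It also misses all connecting
arcs and base segments, since those at its height lie in
$\{x_1\le-3\eps/5\}$. Hence the twisted fingers still bound disjoint discs.
Across these discs they can be retracted periodically onto the base segments.
Along the remaining curve $x_3$ is non-decreasing, so that curve is periodically
isotopic to a straight line.

The twist in $Y$ multiplies the completed braid by $\Delta^{2M'}$. The only
other twists that affect the bundle are those in $Y\pm h$. Both before and after
these twists, the passes of finger $0$ have $\operatorname{Im}\zeta<0$ over the
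corresponding $\vt$-intervals, and those of finger $1$ have
$\operatorname{Im}\zeta>0$. So each of the two multiplies the braid by a
conjugate of a word that omits a generator. By Theorem \ref{thm:twist} the
twisted curve is $(\omega_0+M'-2)$-locked. Choose $M'\ge M+2-\omega_0$ and then
$\sigma$ small. After mollifying, rescaling, and reparametrizing we have a
smooth, injective, $M$-locked, arclength parametrized curve $\g$ in the interior
of $\sV$ with
\[
\g(\cdot+L)=\g+\tilde h,\qquad\tilde h\ne0,\qquad\int_0^L|\g''|^2<L+1/M .
\]
By periodicity, $\g:\R\to\R^3$ is bi-Lipschitz.

\emph{Step 4: closing up.} Take Cartesian coordinates $X$ whose first axis is
parallel to $\tilde h$, put $R:=p|\tilde h|/2\pi$, and consider the map
\[
X\mapsto\big((R+X_2)\sin(X_1/R),\ (R+X_2)\cos(X_1/R)-R,\ X_3\big).
\]
It turns the translation by $\tilde h$ into a rotation through $2\pi/p$, and it
converges locally smoothly to the identity as $p\to\infty$. For large $p$ it
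maps a fixed solid cylinder around $\g$, taken modulo $p\tilde h$, onto a
standard solid torus, with uniform bi-Lipschitz constants. The image of $\g$ is
isotopic to the core of this torus, so it is an unknot. Rescaled to length $pL$
and parametrized by arclength it lies in $\sC_{\alpha,p}(M)$ for large $p$, and
Lemma \ref{lem:limit}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:minima} and \ref{thm:unknots}]
By Lemma \ref{lem:test} we can choose numbers $M=M(\alpha,p)$ that tend to
infinity in the limit, such that $\sC:=\sC_{\alpha,p}(M)$ contains a curve with
$F_\alpha<L+1/M$. For fixed $(\alpha,p)$ a minimizing sequence in $\sC$
subconverges in $C^1$, by Theorem \ref{thm:known}(i), to an embedded curve whose
energy is at most the infimum. The axes of symmetry pass through the
barycentres, so they subconverge as well. By Remark \ref{rem:constant} the limit
lies in $\sC$. Thus $F_\alpha$ has a minimizer $\Gamma^{\alpha,p}$ in $\sC$.

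Consider any sequence $(\alpha_i,p_i)$ tending to the limit, with classes
$\sC_i$ and minimizers $\Gamma_i$. By Lemma \ref{lem:limit}(i) a subsequence
converges in $C^1_{\rm loc}$ to some $\g\in\sV$ with $\int_0^L|\g''|^2\le L$. In
case (A) the curve $\g$ is $L$-periodic. In case (B) its tangent is, because
$2\pi/p_i\to0$. By Lemma \ref{lem:tangency} the bundle of $\g$ has a total
tangency. So Lemma \ref{lem:rigid} applies. It shows first that
$F_{\alpha_i}(\Gamma_i)\to L$. Secondly, for large $i$ the whole path
$g_t\Gamma_i$ lies in $\Sigma_{p_i}\cap\sU$, and its end point lies in the
interior of $\sV$. By Remark \ref{rem:constant} the curve $g_1\Gamma_i$ belongs
to $\sC_i$, and so does every curve of $\Sigma_{p_i}$ that is $C^1$-close to it.
Therefore $g_1\Gamma_i$, and hence $\Gamma_i$, minimizes the energy in a
$C^1$-neighbourhood in $\Sigma_{p_i}$.

Since the sequence was arbitrary, $F_\alpha(\Gamma^{\alpha,p})\to L$, and
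$\Gamma^{\alpha,p}$ is a local minimizer in $\Sigma_p$ for \emph{all}
$(\alpha,p)$ close enough to the limit. Rescaling to length $pL$ and
reparametrizing by arclength are continuous in $C^1$, and they preserve the
symmetry and the value of $S_\alpha$. So $\Gamma^{\alpha,p}$ locally minimizes
$S_\alpha$ among all regular curves with its symmetry. In case (A) it is thus a
local minimizer. In case (B) we move the axis to the origin, so that $\Z/p\Z$
acts linearly on the curves. The differential of $S_\alpha$ at
$\Gamma^{\alpha,p}$ is invariant under this action and vanishes on invariant
variations. Averaging over the group shows that it vanishes on all variations,
which is Palais' principle \cite{Pa} as used in \cite{GM}. Smoothness follows
from Theorem \ref{thm:known}(ii). Finally,
\[
\frac{(3-\alpha)S_\alpha(\Gamma^{\alpha,p})}{p^{\alpha-1}}
=\frac14L^{\alpha-2}F_\alpha(\Gamma^{\alpha,p})\longrightarrow\frac{L^2}4,
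\]
and this equals $b^2\lambda^2$ in case (A) and $\lambda^2$ in case (B).
\end{proof}

\section{Critical knots for all exponents}\label{sec:all}

Now fix any $\alpha\in(2,3)$. By the isotopy extension theorem, a loop of
regular embedded $C^1$-curves based at $\g$ induces an automorphism of
$\pi_1(\S^3\setminus\g,\infty)$, where $\S^3=\R^3\cup\{\infty\}$. This
\emph{monodromy} depends only on the homotopy class of the loop, and it is
compatible with concatenation. We write $\T^d:=(\R/\Z)^d$.

\begin{lem}\label{lem:torus}
For $\K$ and $d$ as in Theorem \ref{thm:all} there is a continuous family
$f_0:\T^d\to\Omega$ of smooth knots of class $\K$ whose monodromy is injective
on $\pi_1(\T^d)=\Z^d$.
\end{lem}

\begin{proof}
Take an unknot that follows the $x_1$-axis through $j$ disjoint round balls
centred on this axis, and tie the prime factors of $\K$ inside these balls. By
general position we may assume that the unit tangent of the resulting smooth
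curve never equals $-e_1$. We let the parameter $0$ correspond to a point
outside the balls. The knot group $G$ is the free product of the groups
$G_1,\dots,G_j$ of the factors, amalgamated along a meridian $\mu$. For
$\theta\in\T^j$ let $\g_\theta$ arise by rotating the $i$-th ball about the axis
through $2\pi\theta_i$. Fix a smooth unit tangent field $V$ on
$\S^2\setminus\{-e_1\}$ and a small $\eps>0$, and set
\[
x(\theta,t):=\g_\theta(t)+\eps V\Big(\frac{\g_\theta'(t)}{|\g_\theta'(t)|}\Big),
\qquad
f_0(\theta,t):=-\frac{\g_\theta-x(\theta,t)}{|\g_\theta-x(\theta,t)|^2}.
\]
The M\"obius transformation used here preserves orientation and sends
$x(\theta,t)$ to $\infty$. So the monodromy of $f_0$ is that of the pointed
spaces $(\S^3\setminus\g_\theta,x(\theta,t))$. The $\theta_i$-circle acts as a
Dehn twist along the boundary of the $i$-th ball. It conjugates $G_i$ by
$\mu^{\pm1}$ and fixes the other factors. The $t$-circle moves the base point
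along a parallel $l$ of the knot, so it conjugates $G$ by $l^{\pm1}$. Here
$l=l_1\cdots l_j\mu^k$ with some $k\in\Z$ and with longitudes
$l_i\in G_i\setminus\langle\mu\rangle$. Up to signs, an element
$(n_1,\dots,n_j,n)\in\Z^{j+1}$ therefore acts on $G_i$ by conjugation with
$l^n\mu^{n_i}$. Suppose that it acts trivially.

We use the following facts on non-trivial knots \cite[Chapters 3 and 6]{BZ}.
Meridian and longitude generate a subgroup $\Z^2$. The centre of the knot group
is trivial, except for the $(a,b)$-torus knots, where it is generated by the
product of the longitude and $\mu^{\pm ab}$. In particular, no non-zero power of
a meridian is central.

If $j=1$ and $\K$ is not a torus knot class, these facts give $n=n_1=0$. For a
torus knot class we restrict $f_0$ to the circle $t=0$, and we get $n_1=0$. Let
$j\ge2$. The group $G_1$ fixes exactly one vertex of the Bass--Serre tree of the
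amalgam. Since $l^n\mu^{n_1}$ commutes with $G_1$, it fixes this vertex too. But
for $n\ne0$ it is cyclically reduced of length at least two, and so it fixes no
vertex. Thus $n=0$. Then $\mu^{n_i}$ is central in $G_i$, and all $n_i$ vanish.
\end{proof}

The group $\mathsf G:=O(3)\times O(2)$ acts on $\sA$ by isometries of $\R^3$ and
of $\R/\Z$. Two curves in $\sA$ are distinct precisely if they lie in different
orbits.

\begin{lem}\label{lem:orbit}
The orbit $O$ of a smooth curve in $\sA$ other than a circle has a
$C^1$-neighbourhood in which every loop has monodromy of finite order.
\end{lem}

\begin{proof}
The stabilizer is finite, since otherwise the knot would be invariant under all
rotations about some axis. So $O$ is a compact smooth submanifold of $L^2$ that
is finitely covered by $\mathsf G$. A curve that is $C^1$-close to $O$ is
$C^1$-close to its $L^2$-nearest point in $O$, and the segment between the two
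consists of regular embedded curves. So it suffices to consider loops in $O$. A
power of such a loop lifts to a loop in $\mathsf G$. After squaring, the
$O(3)$-component of the lift is null-homotopic. What remains is a loop of
reparametrizations, which has trivial monodromy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $\K$ contains only finitely many distinct critical knots.
Call an open subset of $\T^d$ \emph{small} if all its loops are null-homotopic
in $\T^d$. For $X\subset\T^d$ let $\cat X$ be the least number of small sets
that cover $X$. The generators of $H^1(\T^d)$ vanish on small sets and have
non-zero cup product. Hence $\cat\T^d\ge d+1$.

Let $\mathscr F$ be the set of continuous maps $\T^d\to\sA$ that are homotopic
in $\Omega$ to $f_0$. Any map $\T^d\to\Omega$ in this homotopy class can be
replaced by one in $\mathscr F$, with a uniformly arbitrarily small change of
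$S_\alpha$. Indeed, mollification converges uniformly on compact subsets of $H$.
The mollified family can then be rescaled, reparametrized, and translated into
$\sA$ continuously. So the numbers
\[
c_k:=\inf\big\{c:\ \cat\{S_\alpha\circ f\le c\}\ge k
\text{ for some }f\in\mathscr F\big\}
\]
satisfy $0\le c_1\le\dots\le c_{d+1}<\infty$. We claim that they are pairwise
different critical values on $\K$.

Otherwise there is $c=c_k$ which is not a critical value on $\K$, or which
equals $c_{k+1}$. In the first case let $N:=\emptyset$. In the second case let
$N$ be a union of disjoint $C^1$-open neighbourhoods, as in Lemma
\ref{lem:orbit}, of the orbits of the critical knots of class $\K$ with energy
$c$. For $f\in\mathscr F$ the set $f^{-1}(N)$ is small, by Lemma \ref{lem:torus}
and since $\Z^d$ has no torsion. The set
\[
A:=\{\g\in\sA\setminus N:\ \g\text{ is of class }\K,\ S_\alpha(\g)\le c+1\}
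\]
is compact in $C^1$. By Lemma \ref{lem:PS} there is $\delta>0$ such that the
closed $\delta$-neighbourhood of $A$ in $H$ lies in $\Omega$, and such that
$\|dS_\alpha\|\ge\delta$ at all its points with $|S_\alpha-c|\le\delta$. The
quantitative deformation lemma \cite[Lemma 2.3]{Wi}, whose flow is supported in
this neighbourhood, yields $\eps\in(0,1)$ and a map $\eta:\Omega\to\Omega$
homotopic to the identity such that
\[
S_\alpha(\eta(\g))\le c-2\eps\qquad
\text{for all }\g\in A\text{ with }S_\alpha(\g)\le c+\eps .
\]
Choose $f\in\mathscr F$ such that $X:=\{S_\alpha\circ f\le c+\eps\}$ satisfies
$\cat X\ge k$ in the first case and $\cat X\ge k+1$ in the second. In both cases
$X':=X\setminus f^{-1}(N)$ has $\cat X'\ge k$. Replacing $\eta\circ f$ as above
we find $\tilde f\in\mathscr F$ with $S_\alpha\circ\tilde f\le c-\eps$ on $X'$.
This contradicts the definition of $c_k$. The critical knots are smooth by
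Theorem \ref{thm:known}(ii).
\end{proof}

\appendix
\section{Optimal caps}

In the plane the optimal cap is the teardrop elastica of Miura, M\"uller, and
Rupp \cite{MMR}; see also \cite{MR}. We need spatial competitors and the
position of the cap relative to the horn torus, so we give a direct argument.

\begin{proof}[Proof of Lemma \ref{lem:cap}]
In terms of the tangent we minimize $\int_0^T(|\tau'|^2+1)$ over all $T>0$ and
$\tau\in W^{1,2}([0,T],\S^2)$ with $\tau(0)=e_1=-\tau(T)$ and $\int\tau=0$.
Since $J\ge\pi^2/T+T$, the direct method gives existence and compactness of
minimizers. By scaling, each minimizer has $\int|\tau'|^2=T=\ell$.

The constraint $\int\tau=0$ is regular, because $\tau$ is not contained in a
line. So there is a multiplier $F\in\R^3$ such that $2\tau''+F$ is parallel to
$\tau$. In particular every minimizer is smooth. The function
$|\tau'|^2+F\cdot\tau$ is constant and has mean value $1$. Hence
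\begin{equation}\label{pendulum}
|\tau'|^2=1-F\cdot\tau,\qquad(\tau\times\tau')'=-\tfrac12\,\tau\times F .
\end{equation}
Integrating the second identity gives $\tau'(T)=-\tau'(0)$. The first one then
shows that $F\cdot e_1=0$ and $|\tau'(0)|=1$. If $F=0$, then $\tau$ would run
through an odd number of half great circles, contradicting $\int\tau=0$. After a
rotation we thus have $F=fe_2$ with $f>0$.

If $\tau(s_1)=\tau(s_2)$ with $s_1<s_2$, then traversing $[s_1,s_2]$ backwards
produces another minimizer. This must be smooth, and at least one $s_i$ is an
interior point. Therefore
\begin{equation}\label{reverse}
\tau(s_1)=\tau(s_2),\ s_1<s_2\quad\Longrightarrow\quad\tau'(s_1)=-\tau'(s_2).
\end{equation}

\emph{Planarity.} The function $u:=\tau\cdot e_2$ solves
$u''=-(1-fu)u-\frac f2(1-u^2)$ with $u(0)=u(T)=0$ and $u'(T)=-u'(0)$. So
$u(T-s)=u(s)$. By \eqref{pendulum} the quantity
$a:=e_2\cdot(\tau\times\tau')$ is constant. Suppose that $a\ne0$. Then $|u|<1$,
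and the azimuth of $\tau$ about $e_2$ is strictly monotone with speed
$|a|/(1-u^2)$. Its total change is an odd multiple of $\pi$. If the change is
$\pm\pi$, then $\tau\cdot e_3$ has a strict sign on $(0,T)$, contradicting
$\int\tau=0$. Otherwise the azimuth changes by exactly $\pm2\pi$ on some
interval $[s_1,T-s_1]$. Then $\tau(s_1)=\tau(T-s_1)$, and \eqref{reverse} gives
$a=-a$. Hence $a=0$ and $\tau'(0)=\pm e_2$. By uniqueness for the differential
equation, $\tau=(\cos\theta,\sin\theta,0)$ with $\theta(0)=0$.

\emph{Shape.} If $(x_1,x_2)$ denotes the cap itself, then \eqref{pendulum}
becomes
\begin{equation}\label{planar}
\theta'^2=1-f\sin\theta,\qquad\theta'=\theta'(0)-\tfrac f2x_1 .
\end{equation}
Moreover $\theta'(T)=\theta'(0)=\pm1$, and $\theta(T)$ is an odd multiple of
$\pi$. Suppose that $\theta'$ has no zero. Then $|\theta(T)|=\pi$ contradicts
$\int\sin\theta=0$, and $|\theta(T)|\ge3\pi$ contradicts \eqref{reverse}. So
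$\theta'$ has a zero. It is not an equilibrium of $\theta''=-\frac f2\cos\theta$,
and therefore $f>1$. Thus $\theta$ oscillates between $\theta_0:=\arcsin(1/f)$
and $-\pi-\theta_0$, and $\theta(T)=-\pi$. By \eqref{reverse}, $T$ is less than
one period. If $\theta'(0)=-1$, then $T$ is the first time at which
$\theta=-\pi$, and $\theta'$ has no zero. Hence $\theta'(0)=1$. So $\theta$
rises to $\theta_0$, falls to $-\pi-\theta_0$, and rises to $-\pi$.

The value $u=-1$ is taken only once, so $\theta(T/2)=-\pi/2$ and
$\theta(T-s)=-\pi-\theta(s)$. The two halves of the cap are therefore mirror
images in the $x_1$-axis. On the first half $x_1$ increases strictly, while
$x_2$ first increases and then decreases to $x_2(T/2)=0$. So the cap is embedded
and lies in $\{x_1>0\}$, apart from its end points. Finally, \eqref{planar}
gives
\[
\sin\theta=x_1-\tfrac f4x_1^2<x_1 .
\]
On the first half this yields $dx_2/dx_1<x_1/\sqrt{1-x_1^2}$ as long as
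$0<x_1<1$. Thus $|x_2|<1-\sqrt{1-x_1^2}$ at all points of the cap with
$0<x_1\le1$, and consequently $|x|^2>2|z|$ wherever $x_1>0$.
\end{proof}

\end{document}
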